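# Ghost-free and gradient-stable inflation in the theory of gravity with non-minimal and non-minimal derivative couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quasi-de Sitter regimes of scalar-tensor gravity with the couplings $\xi R\phi^2$ and $\eta G^{\mu\nu}\phi_{,\mu}\phi_{,\nu}$, recently found by Fatykhov and Sushkov for power-law potentials. For any potential such that $V_\phi/\phi$ has a limit $m^2$ at large field, we classify the regimes with an unbounded field and decide which are free of ghost and gradient instabilities. For quadratic and shallower power laws we obtain their eigenvalues exactly. The inflationary asymptotics for $V\equiv0$ or $V\propto\phi^n$, $n<2$, always has a ghost or gradient instability in the tensor sector. An early regime free of these instabilities exists only if $\eta<0$, $-1/24<\xi<0$ and $\nu=\eta m^2/\xi$ lies in an explicit interval, which tends to $(2,6)$ as $\xi\to0$. For $V=\frac12m^2\phi^2$ we prove that this regime ends in damped oscillations if and only if $\nu>4$, and in a singularity otherwise. For every $4<\nu<6$ and small enough $|\xi|$, the entire history, from $t=-\infty$ to $t=+\infty$, is free of ghost and gradient instabilities.

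## Introduction

A model of inflation has to provide a stage of nearly exponential expansion, keep small perturbations under control during that stage, and bring it to an end. Scalar-tensor gravity offers many ways to meet the first requirement. The general theory with second-order field equations is due to Horndeski [1], and the conditions under which its cosmological solutions have no ghost or gradient instabilities were derived in [2].

One such mechanism rests on the derivative coupling of a scalar field to curvature [3]. In [4] it was shown that the term $\eta G^{\mu\nu}\phi_{,\mu}\phi_{,\nu}$ alone produces an early stage with $H^2=1/(9|\eta|)$. The paper [5] extended this to potentials $V_0\phi^n$ with $n\le2$ and observed an oscillatory exit numerically. Initial conditions were examined in [6]. The difficulty lies in the perturbations. Negative squared sound speeds in this theory were reported in [7, 8], and the mode solutions obtained recently in [9] grow exponentially on subhorizon scales during the early stage.

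Higgs inflation with both the derivative coupling and the coupling $\xi R\phi^2$ was considered in [10]. The work closest to ours is that of Fatykhov and Sushkov [11], who found the critical points of the combined theory for $V=V_0\phi^n$. They showed that the early quasi-de Sitter asymptotics survives for $V\equiv0$ and $n<2$, and they gave a quartic equation for the case $n=2$, which they solved for $|\eta V_0|\ll1$. The types of the de Sitter points were determined numerically and in limiting cases for $V\equiv0$. Inhomogeneous perturbations were not considered, and the exit from inflation was shown on numerical examples.

In this paper we determine when the combined theory meets all three requirements. Section II gives the classification and the exact stability conditions. They exclude the early regimes discussed in [11] and single out a different root of the quartic. Section III follows the corresponding solution through its whole evolution. All arguments are analytic.

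## I. Action and Equations

We use the action and sign conventions of [11], with $8\pi G=1$, no ordinary matter, and $\xi\eta\ne0$:

$$S=\frac12\int d^4x\sqrt{-g}\,\big[FR-(g^{\mu\nu}-\eta G^{\mu\nu})\phi_{,\mu}\phi_{,\nu}-2V(\phi)\big],\qquad F=1-\xi\phi^2. \tag{1.1}$$

For the spatially flat Friedmann metric with $H=\dot a/a>0$, put

$$h=\eta H^2,\quad K=1+3h,\quad B=\xi\phi+\eta H\dot\phi,\quad \mathcal G_T=F-\tfrac12\eta\dot\phi^2,\quad \mathcal F_T=F+\tfrac12\eta\dot\phi^2 .$$

The field equations are

$$3FH^2=\tfrac12(1+9h)\dot\phi^2+6\xi H\phi\dot\phi+V, \tag{1.2a}$$

$$\mathcal G_T\dot H-B\ddot\phi=-\tfrac12(K-2\xi)\dot\phi^2-\xi H\phi\dot\phi, \tag{1.2b}$$

$$K\ddot\phi+6B\dot H=-3HK\dot\phi-12\xi H^2\phi-V_\phi . \tag{1.2c}$$

The last two equations preserve the first. They determine $\dot H$ and $\ddot\phi$ wherever

$$Q=K\mathcal G_T+6B^2\ne0 .$$

According to [2], the quadratic Lagrangians of tensor and curvature perturbations are proportional to $\mathcal G_T\dot h_{ij}^2-\mathcal F_T(\nabla h_{ij})^2/a^2$ and $\mathcal G_S\dot\zeta^2-\mathcal F_S(\nabla\zeta)^2/a^2$, where

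$$\mathcal G_S=\frac{\Sigma\,\mathcal G_T^2}{\Theta^2}+3\mathcal G_T,\qquad \mathcal F_S=\frac1a\frac{d}{dt}\Big(\frac{a\,\mathcal G_T^2}{\Theta}\Big)-\mathcal F_T. \tag{1.3}$$

Positive $\mathcal G_{T,S}$ exclude ghosts, and positive $c_{T,S}^2=\mathcal F_{T,S}/\mathcal G_{T,S}$ exclude gradient instabilities. For the action (1.1),

$$\Theta=H\mathcal G_T-B\dot\phi,\qquad \Sigma=\tfrac12(1+18h)\dot\phi^2+6\xi H\phi\dot\phi-3FH^2 .$$

Hence $\Sigma\mathcal G_T+3\Theta^2=\frac12\dot\phi^2Q$, and

$$\mathcal G_S=\frac{\dot\phi^2\,\mathcal G_T\,Q}{2\Theta^2}. \tag{1.4}$$

Thus the scalar mode turns into a ghost exactly where the background equations become singular.

## II. Dynamical System

### A. Equations and Notation

A prime denotes $d/d\ln a$, and

$$v=\frac{\dot\phi}{H\phi},\quad \varepsilon=-\frac{\dot H}{H^2},\quad \delta=\frac{\ddot\phi}{H\dot\phi},\quad \beta=\frac B\phi=\xi+hv,\quad q=\frac Q{\phi^2}.$$

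We also define

$$E=(1+9h)v^2+12\xi v+6\xi+\frac{2V}{H^2\phi^2},\qquad A=Kv(v+3)+12\xi+\frac{V_\phi}{H^2\phi},$$

$$U=(K-4\xi-2hv)v+2\xi .$$

For $V=\frac12m^2\phi^2$ these satisfy $E=A-3U$. Equations (1.2) give

$$E=6/\phi^2,\qquad 2Q\varepsilon=\phi^2(KvU+2\beta A), \tag{2.1}$$

$$\frac{dj}{dt}=-H^2A,\qquad j\equiv H(Kv+6\xi), \tag{2.2}$$

$$\frac{d}{dt}\big[a^3H(\phi^2U+4)\big]=a^3\big(6H^2+2V-\phi V_\phi\big). \tag{2.3}$$

To check (2.3), put $\Pi=H\mathcal G_T-\xi\phi\dot\phi$. Then $H(\phi^2U+4)=\phi^2j+4\Pi$, and (1.2b) is equivalent to

$$\dot\Pi=-\tfrac12K\dot\phi^2-3\xi H\phi\dot\phi. \tag{2.4}$$

Equations (2.2), (2.4) and (1.2a) then give (2.3). The bracket in (2.3) is the charge of the scaling $\phi\to\lambda\phi$, $a\to\lambda^{-2/3}a$, which becomes a symmetry at large field. Charges of this kind are familiar from scale-invariant inflation [12]. The variable $\Pi$ is the analogue of the slowly varying quantity used in [7].

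### B. Critical Points

By a *quasi-de Sitter regime* we mean a solution with $H\to H_*\in(0,\infty)$ and $|\phi|\to\infty$, either as $t\to-\infty$ (early) or as $t\to+\infty$ (late). The asymptotics found in [4, 11] are of this kind. We take $\phi>0$ and assume only that

$$m^2=\lim_{\phi\to\infty}V_\phi/\phi$$

exists, possibly infinite. Then $2V/\phi^2$ has the same limit.

If $m^2$ is infinite, (2.1) forces $|v|\to\infty$. Then $\mathcal G_T\mathcal F_T=F^2-\frac14\eta^2\dot\phi^4<0$, so the tensor modes are unstable. From now on $m^2$ is finite.

Every finite limit point of $v(t)$ is a root of the limiting polynomial $E$, which is nonzero because $\xi\ne0$. Since $v$ is continuous, it has a limit. This limit can be infinite only if $1+9h\to0$, that is $K\to2/3$. In that case (2.2) gives $d(1/j)/dt\to3/2$, which contradicts $1/j\to0$.

So $v$ has a finite limit. Then $j$ and $dj/dt$ both converge, and the second limit must vanish. Therefore $E=A=U=0$ in the limit. In particular $v\neq0$, with $v<0$ for early regimes and $v>0$ for late ones.

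In the rest of this section $v$, $h$, $K$, $\beta$, $q$ denote limiting values unless a derivative is taken. Solving $U=A=0$ with $D=3-2v$, we get

$$h=-\frac{(1-4\xi)v+2\xi}{vD},\qquad \mu\equiv\frac{m^2}{H_*^2}=\frac{2\big[v^2(v+3)-3\xi(2v^2+v+3)\big]}{D}. \tag{2.5}$$

The only exception is $v=3/2$, which requires $\xi=3/8$ and gives $4\mu=-45-81h$.

With $r_1=-2v$, the equations $\mu=0$ and $h\mu=\eta m^2$ are the cubic and the quartic of [11]. The argument above shows that they exhaust the quasi-de Sitter regimes for every potential with finite $m^2$.

It is convenient to regard $\nu=\eta m^2/\xi=h\mu/\xi$ as a function of $v$. Differentiating (2.5) gives

$$\frac{d\nu}{dv}=-\frac{2q\,(3+2v)}{\xi vD}. \tag{2.6}$$

### C. Stability and Asymptotics

#### 1. Homogeneous perturbations

Let $V=\frac12m^2\phi^2+V_0\phi^n$ with $n<2$. Put $u=\dot\phi/\phi$ and $\chi=\phi^{-\kappa}$, where $\kappa=\min(2,2-n)$, or $\kappa=2$ if $V_0=0$. As in the global treatment of minimally coupled fields [13], this places $\phi=\infty$ on an invariant boundary, $\chi=0$.

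Both $\phi^{-2}$ and $\phi^{n-2}$ are powers of $\chi$ with exponents at least 1. Hence (1.2b) and (1.2c) define a $C^1$ system for $(H,u,\chi)$ near any point (2.5) with $q\ne0$. On $\chi=0$, writing $g=\mathcal G_T/\phi^2$, we have

$$\frac{\partial(\frac12H^2E,\;HU)}{\partial(H,u)}=\begin{vmatrix}6\beta u-6gH&Ku+6\beta H\\ 6\beta+4g&K-4\beta\end{vmatrix}=-2qH(3+2v).$$

For $v\ne-3/2$ we may therefore use $HU$ and $\chi$ as coordinates on the constraint surface. By (2.3),

$$(HU)'=-(3+2v)HU+O(\chi),\qquad \chi'=-\kappa v\chi .$$

The eigenvalues are thus exactly

$$\lambda_1=-(3+2v),\qquad \lambda_2=-\kappa v. \tag{2.7}$$

Each such point is reached by actual solutions, and its type is as follows.

- For $v<-3/2$ it is an unstable node.
- For $-3/2<v<0$ it is a saddle, and exactly one trajectory with $\chi>0$ emerges from it.
- For $v>0$ it is a stable node.

For $V\equiv0$, (2.7) reads $[r_1-3,\,r_1]$. At $\xi=1/6$, where $r_1=1\pm\sqrt7$, this reproduces the numerical values $[0.65,3.65]$ and $[-4.65,-1.65]$ of [11].

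For $m=0$, (2.5) also gives $h=-(1+v)(3+2v)/[3(2v^2+v+3)]$. So $\eta>0$ requires $-3/2<v<-1$. The repulsive node reported in [11] for $\eta>0$ and $\xi$ slightly above $3/16$ is therefore a saddle.

#### 2. Ghost and gradient conditions

We return to general potentials. We call a regime *healthy* if $\mathcal G_T$, $\mathcal F_T$, $\mathcal G_S$ and $\mathcal F_S$, divided by $\phi^2$, all have positive limits.

Since $\mathcal G_T+\mathcal F_T=2F$, every regime with $\xi>0$ has a tensor ghost or a tensor gradient instability. So let $\xi=-\alpha<0$, and put

$$\tau=\frac{v^2}{2\alpha},\quad G=3-3v+2v^2+\tau,\quad T=3-v-2v^2-\tau,\quad Y=3-2v+4v^2+3\tau .$$

Both $G$ and $Y$ are positive. From (2.5),

$$K=\frac{2\alpha(3-6v-2\tau)}{vD},\quad \beta=-\frac{\alpha(v+2v^2+2\tau)}{vD},\quad \frac{(\mathcal G_T,\ \mathcal F_T,\ \Theta/H)}{\phi^2}\to\frac\alpha D\,(G,\ T,\ Y). \tag{2.8}$$

Also $q=2\alpha^2P/(vD)^2$, with $P$ given below. If $q=0$, then $\mathcal G_S/\phi^2\to0$ and the regime is not healthy. If $q\ne0$, then (1.2) gives $\dot H\to0$ and $\dot v\to0$, and (1.3), (1.4) yield

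$$\frac{\mathcal G_S}{\phi^2}\to\frac{\alpha GP}{DY^2},\qquad \frac{\mathcal F_S}{\phi^2}\to\frac{\alpha Z}{DY}.$$

Here

$$P=3v(3-8v+12v^2)+v(9+24v-4v^2)\tau+2(6-v)\tau^2,$$

$$Z=(1+2v)G^2-TY=v(9-23v+30v^2-12v^3+8v^4)+v(7+2v+8v^2)\tau+2(2+v)\tau^2. \tag{2.9}$$

A regime is therefore healthy if and only if $\xi<0$ and $D,T,P,Z>0$.

As a check, let $\xi\to0$ with $v\to-3$. Then $c_T^2\to-1$ and $c_S^2\to-1/3$, in agreement with the mode solutions of [9].

The condition $T>0$ means $v_-<v<v_+$, where $v_+<1$. These endpoints and the corresponding values of $\nu$ are

$$v_\pm=\frac{-\alpha\pm\sqrt{6\alpha+25\alpha^2}}{1+4\alpha},\qquad \nu_\pm=4+\frac{6(1+v_\pm)(1+2v_\pm)}{3-v_\pm-2v_\pm^2}. \tag{2.10}$$

#### 3. Case $m=0$

This case includes $V\equiv0$ and all $n<2$. For $\xi<0$, the equation $\mu=0$ forces $v<-3$, so $T<0$ and $c_T^2<0$. Together with the result for $\xi>0$, this shows that **every quasi-de Sitter regime with $m=0$ has a tensor ghost or a tensor gradient instability.**

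#### 4. Case $m\ne0$

**a. Late regimes.** For $0<v<v_+$, all coefficients of $P$ and $Z$ as polynomials in $\tau$ are positive. For the constant term of $Z$, write the quartic factor as $(9-23v+15v^2)+v^2(15-12v+8v^2)$. Also $\mu>0$, so $m^2>0$. By (2.5) and (2.6), $\nu$ increases from $-\infty$ to $\nu_+$ on this interval.

**b. Early regimes: necessary conditions.** Let $v<0$. If $T$ and $Z$ are positive, the first form of $Z$ in (2.9) gives $v>-1/2$. For $-1/2<v<0$, the function $Z$ is convex in $\tau$ and negative at $\tau=0$. Moreover,

$$Z\big|_{\tau=12v^2}=v(1+2v)(9-41v+196v^2+196v^3)<0 .$$

So $Z>0$ requires $\tau>12v^2$, that is, $\alpha<1/24$. Equation (2.5) gives $h<0<\mu$, so $\eta<0$ and $m^2>0$.

**c. Early regimes: sufficient conditions.** Let $\alpha<1/24$, so that $v_->-1/2$. On $(v_-,0)$ we have $\tau<25/8$. Differentiating at fixed $\alpha$,

$$\frac{d}{dv}\frac{Z}{\tau^2}<2+16\alpha-\frac7\tau-\frac{27}{\tau^2}<0 .$$

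Since $Z>0$ at $v_-$ and $Z<0$ near $0$, there is a single zero $v_0$, and $Z>0$ exactly on $(v_-,v_0)$.

The remaining condition $P>0$ then holds automatically, because for $v<0$

$$P-3Z=-3v(6-15v+18v^2-12v^3+8v^4)-2v(6-9v+14v^2)\tau-8v\tau^2>0 .$$

By (2.6), $\nu$ decreases on $(v_-,v_0)$ from $\nu_-$ to $\nu_0\equiv\nu(v_0)$.

**d. The value $\nu=4$.** By (2.8), $K$ vanishes at the negative root $v_K$ of $\tau=\frac32-3v$, and $v_K>-1/2$. At this point

$$T=\tfrac12D(1+2v)>0,\qquad Z=(1+2v)D^2(1-v)^2>0,$$

and $A=0$ gives $\nu=4$. Hence $\nu_0<4<\nu_-$, and on the healthy interval $K$ has the sign of $\nu-4$. In addition, $Z>0$ implies $4\tau^2>9|v|$, so $\beta>0$ on this interval.

Thus we have the following classification.

- **A healthy late regime** requires $\xi<0$, $m^2>0$ and $\nu<\nu_+$.
- **A healthy early regime** requires
$$\eta<0,\qquad -\tfrac1{24}<\xi<0,\qquad \nu_0<\nu<\nu_- . \tag{2.11}$$
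- In each case the conditions select a unique point (2.5). They are also sufficient for the potentials of subsection C.1. The late point is a stable node. The early point is a saddle with $-\frac12<v<0$, so nearby large-field solutions approach its outgoing trajectory at the rate $\lambda_1\in(-3,-2)$.

As $\xi\to0$, (2.10) gives $\nu_-\to6$. At $v_0$ we have $\tau\sim\frac32|v|^{1/2}$, and (2.5) gives $\nu_0\to2$. Since $\nu$ stays above $\nu_0$, this branch is absent from an expansion in $\eta m^2$ at fixed $\xi$.

For example, $\xi=-1/96$ and $\nu=1809/392$ give $v=-1/4$, $H_*^2=9/(28|\eta|)$, $c_T^2=1/55$ and $c_S^2\approx0.39$.

## III. Global Analysis

Let $V=\frac12m^2\phi^2$, assume (2.11), and let $\Gamma$ be the trajectory emerging from the healthy early point. An asterisk now marks values at that point. We prove three statements.

1. If $\nu\le4$, then $H^2\ge1/(3|\eta|)$ along $\Gamma$, and $\Gamma$ reaches the singular set $Q=0$ in finite time.
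2. If $\nu>4$, then $\Gamma$ exists for all $t$, with $\mathcal G_T,\mathcal F_T,Q>0$. As $t\to+\infty$ it tends to $\phi=\dot\phi=H=0$, and $\phi$ changes sign infinitely often.
3. For each $\nu\in(4,6)$ there is $\alpha_0(\nu)>0$ such that $c_S^2>0$ along the whole of $\Gamma$ whenever $0<\alpha<\alpha_0$.

By (1.4), statement 2 gives $\mathcal G_S>0$ except at the turning points $\dot\phi=0$. There the variable $\zeta$ degenerates, as it does in general relativity.

### A. Equations and Notation

Put $s=\sqrt{6\alpha}<\frac12$ and

$$p=1-K=3|\eta|H^2,\quad x=\frac{\dot\phi^2}{6H^2F},\quad z=\frac{V}{3H^2F},\quad f=\frac{\alpha\phi\dot\phi}{HF},\quad \omega=\frac{\alpha\phi^2}{F},$$

$$b=px,\qquad k=3Kx,\qquad \gamma=1+b,\qquad c=f+2b,\qquad \Delta=\gamma k+3c^2 .$$

Then $\mathcal G_T=F\gamma$, $\mathcal F_T=F(1-b)$, $\Theta=HF(\gamma+c)$ and $\dot\phi^2Q=2H^2F^2\Delta$. The variables are related by

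$$pz=\tfrac12\nu\omega,\qquad f=v\omega,\qquad f^2=s^2x\omega=2s^2bz/\nu .$$

Equations (1.2) become

$$z=1-x+3b+2f, \tag{3.1a}$$

$$\gamma\varepsilon-c\delta=k-f+s^2x, \tag{3.1b}$$

$$k\delta+3c\varepsilon=-3k-\frac{3}{2p}(\nu-4p)f . \tag{3.1c}$$

Eliminating $\delta$ gives

$$\Delta\varepsilon=k(k-6b-4f+s^2x)-\frac3{2p}(\nu-4p)cf. \tag{3.2}$$

Multiplying (3.1a) by $p$ and using $2b+2f\ge-f^2/(2b)$, we also get

$$e\equiv pz+Kb=p(1+2b+2f)\ \ge\ p-\tfrac12s^2\omega. \tag{3.3}$$

### B. Case $\nu\le4$

While $Q>0$ and $K\le0$, the quantity $B$ cannot vanish. Moreover, (3.3) gives $1\le p\le\frac12(\nu+s^2)\omega$ and bounds $b$ from above. Thus $\phi$ stays away from zero and $\beta$ stays positive.

At $K=0$, equation (1.2c) reads

$$6\beta\dot H=(4-\nu)\alpha/|\eta| .$$

For $\nu<4$ we have $K_*<0$, and this relation prevents $K$ from rising to zero. For $\nu=4$ the curve $K=0$ is invariant. It passes through the saddle transversally to $\chi=0$, since $\partial_vE=12\beta\ne0$, so it is $\Gamma$.

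In both cases $K\le0$ persists and $H$ is bounded. The inequality $\beta>0$ means $\dot\phi/\phi<-\alpha/(|\eta|H)$, so $\phi$ decreases at least exponentially. As $\phi$ stays away from zero, the solution must end at a finite time. Since $\phi$, $\dot\phi$ and $H$ remain bounded up to that time, it can end only at $Q=0$. This proves statement 1.

### C. Case $\nu>4$

**a. Inflation starts with $\dot H<0$.** Since $a^3\phi^2\to0$ as $t\to-\infty$, integrating (2.3) gives $H(\phi^2U+4)\to2H_*$. Hence $\phi^2U\to-2$ and $\phi^2A=6+3\phi^2U\to0$. By (2.1), $Q\varepsilon\to-K_*v_*>0$.

While $\phi>0>\dot\phi$, define

$$r=-\frac fb=\frac{s^2}{p|v|},\qquad \Lambda=\frac{\nu-4p}{K}=4+\frac{\nu-4}K .$$

Then $r'=r(v+\varepsilon-\delta)$ and $c=b(2-r)$. The inequality $r<2$ is the same as $\beta>0$.

We call the *descent* the maximal interval $(-\infty,t_1)$ on which $\phi>0>\dot\phi$, $r<2$ and $\varepsilon>0$. On it $p$ decreases, so $K>K_*>0$ and $Q>K_*$. Equations (3.1a) and (3.2) take the form

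$$\frac{\nu r^2}{2s^2}+2r=\frac1b+3-\frac1p, \tag{3.4}$$

$$\Delta\varepsilon=\frac{3b^2}{p}\,\mathcal N,\qquad \mathcal N(p,r)=K\Big(\frac{3K+s^2}{p}-6+4r\Big)+\frac12(\nu-4p)\,r(2-r). \tag{3.5}$$

Since $b'=2b(\delta-f)$ and $c\varepsilon>0$, equation (3.1c) gives

$$\frac{b'}b<-r\Psi,\qquad \Psi=\frac6r-2b-\Lambda. \tag{3.6}$$

**b. $r$ cannot reach 2.** At $r=2$ we have $c=0$, and (3.1) gives

$$\delta=\Lambda-3>0,\qquad \gamma\varepsilon=x(3-p+s^2),\qquad z<1 .$$

Hence $|v|=\nu x/z>4x>\varepsilon$, and $r'<0$.

**c. $\varepsilon$ cannot reach 0.** Suppose $\mathcal N=0$ with $0<r<2$. The first bracket in (3.5) is then negative, which implies $3p-1>pr$. So

$$\partial_vE=2|v|(3p-1-pr)>0 .$$

Differentiating $E=6/\phi^2$ at $H'=0$ gives $v'>0$, and hence $r'>0$. The function $\mathcal N$ is concave in $r$ and positive at $r=2$, so $\partial_r\mathcal N>0$ at this zero. Thus $\mathcal N'>0$, which is impossible at a first zero approached from above.

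**d. $b$ stays below 1.** Equation (3.4) defines $r(b,p)$, which increases with $p$. Hence $\Psi(b,p)$ decreases with $p$. It also gives

$$\partial_b\frac1r=\frac{1}{b^2r\,(\nu r^2/s^2+2r)}>\frac1{2rb(1+2b)} .$$

At the critical point $\Psi=0$, $rb=|v_*|<\frac12$ and $b_*<1$. So $\partial_b(1/r)>\frac13$ and $\partial_b\Psi>0$ there.

Choose $b_1\in(b_*,1)$ with $\Psi(b_1,p_*)>0$. Then $\Psi(b_1,p)>0$ for $p<p_*$, and by (3.6) $b$ never reaches $b_1$.

**e. The descent ends at $\phi=0$.** We first note that if $H\to0$ as $t\to+\infty$, then $\phi$ has arbitrarily late zeros. Otherwise (2.2) would eventually give $dj/dt\le-\frac12(j^2+m^2)$, and $j$ would diverge in finite time.

By step d the solution is bounded towards the future, and $Q>K_*$. The value $H=0$ occurs only at the equilibrium $\phi=\dot\phi=0$, which cannot be reached in finite time. The inequality $r<2$ gives $\dot\phi/\phi<-\alpha/(|\eta|H_*)$. By steps b and c, the descent can therefore end only at $\phi=0$.

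If it lasted forever, we would have $\phi\to0$ and $\liminf|\dot\phi|=0$. Then (1.2a) and the monotonicity of $H$ would give $H\to0$, contradicting the remark above. So $t_1$ is finite and $\phi(t_1)=0$. At $t_1$, equation (3.1a) gives $p=b/(1+3b)<\frac13$.

**f. $b(t_1)\le\frac12$.** We need two bounds on the parameters.

At $v_-$ we have $\tau\ge3$, so $|v_-|\ge s$. Then (2.10) gives $\nu<6-4s$.

At the critical point $\tau>\frac32$ and $T>0$. Then (2.8) gives $K_*<\frac23|v_*|(1+2v_*)\le\frac1{12}$. The descent therefore crosses $p=\frac45$.

If $p\le\frac45$ and $b\ge\frac12$, then (3.4) gives $r^2\le\frac{15}8s^2$, so $r<1.4s$. At $p=\frac45$ this would imply

$$5\mathcal N\le-5.25+1.25s^2+5.6s+(7-10s)(2.8s-1.96s^2)\le-5.25+25.2s-30.67s^2<0 .$$

Here we used $s^3\le s^2/2$, and the last quadratic has negative discriminant. This contradicts $\varepsilon>0$, so $b<\frac12$ at $p=\frac45$.

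Afterwards $\Lambda\le14-20s$. At $b=\frac12$ we would have

$$r(2b+\Lambda)\le1.4s(15-20s)<6,$$

that is, $\Psi>0$. By (3.6), $b$ stays below $\frac12$.

**g. The oscillatory stage.** Define

$$W=3|\eta|\Pi^2/F^3=p(1-\omega)(1+b+f)^2 .$$

At $t_1$ we have $W=b(1+b)^2/(1+3b)\le\frac9{20}$. Consider the region

$$p\le\tfrac34,\qquad b\le1,\qquad \omega\le\tfrac7{20},$$

whose interior contains the state at $t_1$.

By (3.1a), $2(1+b+f)=1+z+Kx$. So in this region $\Pi>0$, $\Theta>0$ and $W\ge(1-\omega)e$. Equation (2.4) reads $\dot\Pi=H^2F(3f-k)$, which gives

$$\frac{d}{dt}\frac{\Pi}{F^{3/2}}=-\frac{H^2}{\sqrt F}\,(k+3bf+3f^2)\le-\frac{3H^2x}{\sqrt F}\Big(K-\frac{pb}4\Big)\le-\frac{\dot\phi^2}{32F^{3/2}} . \tag{3.7}$$

Thus $W\le\frac9{20}$ and $e\le\frac9{13}$ as long as the solution is in the region. None of the three boundaries can be reached:

- At $\omega=\frac7{20}$ we would have $W\ge2\omega(1-\omega)>\frac9{20}$.
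- By (3.3), $p\le\frac9{13}+\frac7{160}<\frac34$.
- At $b=1$, the bound $pz+1-p\le\frac9{13}$ gives $p\ge\frac4{13}$ and $z<1$. Then $f^2<\frac18$ and $e=p(3+2f)>\frac9{13}$, a contradiction.

The solution therefore stays in a compact set on which $Q\ge\frac14$, and it exists for all $t$. By (3.7) and LaSalle's invariance principle, its limit set consists of solutions with $\dot\phi\equiv0$.

For such solutions (1.2c) gives $(\nu-4p)\phi=0$. So $\phi=0$, and then $H=0$. By the remark in step e, $\phi$ has infinitely many zeros, and they are simple by (1.2a). This proves statement 2.

### D. The Scalar Sound Speed

From (2.4) and the definitions,

$$\dot{\mathcal G}_T=2HF(f+b\delta),\qquad \dot\Theta=H^2F(3f-k-2b\varepsilon+4b\delta).$$

Insert these into (1.3). The variable $\delta$ enters only through $c\delta$, which we eliminate by (3.1b). Using $x=b+k/3$, we obtain $c_S^2=\sigma/(\gamma\Delta)$, where

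$$\sigma=\gamma\big[1-(3+8\alpha)b\big]k+(3+5b)c^2-8(1+3\alpha)\gamma b^2+6\gamma^2b\,\varepsilon. \tag{3.8}$$

Fix $\nu\in(4,6)$ and let $\alpha$ be small, so that (2.11) holds. Implied constants below depend only on $\nu$. Put $K_0=(\nu-4)/48<\frac1{24}$.

As $\alpha\to0$ we have $v_*\to0$ and $K_*\to0$. Also $b_*=(\tau-v_*+2v_*^2)/D>\frac38$, so $r_*\to0$. On the descent the last term of (3.8) is positive, and (3.4) gives

$$br^2<9\alpha. \tag{3.9}$$

**a. The descent with $K\le K_0$.** We claim that $r<\frac14$. At $r=\frac14$, (3.9) gives $b=O(\alpha)$, and $k$, $c$, $f$, $x$ are all $O(b)$. The right-hand side of (3.1c) is at least $\frac3{16}(\nu-4)b$. Therefore

$$\Delta(\delta-\varepsilon)\ge\tfrac3{16}(\nu-4)b-O(b^2)>0 .$$

So $r'<0$ at $r=\frac14$, which proves the claim. Then (3.8) gives

$$\frac{\sigma}{\gamma b^2}\ge3(2-r)^2-8-24\alpha-\frac{9K}p>\frac{147}{16}-8-\frac9{23}-24\alpha>0 .$$

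**b. The descent with $K\ge K_0$.** At $K=K_0$ we have $0<\mathcal N\le-5K_0+3r$. So $r$ is bounded below, and $b=O(\alpha)$ by (3.9).

Later $\Lambda\le52$, so $\Psi>0$ whenever $r<\frac19$. By (3.9) this holds whenever $b>729\alpha$. Hence $b=O(\alpha)$ up to $t_1$. Since $k\ge3K_0b$,

$$\sigma\ge\gamma\big[(1-4b)k-9b^2\big]>0 .$$

**c. The oscillatory stage.** Now $W(t_1)=O(\alpha)$. By (3.7) and (3.3), the quantities $e$, $\omega$, $p$ and $b$ remain $O(\alpha)$.

Equation (3.1a) gives $x(1-3p)\le1+2s\sqrt{x\omega}$, so $x=O(1)$. Consequently $b=O(\alpha x)$, both $f$ and $c$ are $O(\alpha\sqrt x)$, and both $k$ and $\Delta$ equal $3x(1+O(\alpha))$.

Multiplying (3.2) by $b=px$ gives $b\varepsilon=O(\alpha x)$. Therefore

$$c_S^2=1+O(\alpha)$$

uniformly for $t\ge t_1$. This proves statement 3.

## IV. Conclusion

We have classified the quasi-de Sitter regimes with an unbounded field in the theory (1.1), for every potential such that $V_\phi/\phi$ has a limit. The early asymptotics found in [11] for $V\equiv0$ and $n<2$ is unstable in the tensor sector for every value of the couplings. A healthy early regime needs an asymptotically quadratic potential and the conditions (2.11). It also needs the coupling $\xi R\phi^2$: at $\xi=0$, an exponentially large field gives $c_T^2\to-1$.

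For $V=\frac12m^2\phi^2$, a healthy early stage followed by a regular exit exists if and only if

$$\eta<0,\qquad -\frac1{24}<\xi<0,\qquad 4<\frac{\eta m^2}{\xi}<\nu_-(\xi).$$

Throughout this window, ghosts and tensor gradient instabilities are absent at all times. For each $\eta m^2/\xi\in(4,6)$ and small enough $|\xi|$, scalar gradient instabilities are absent at all times as well. This is consistent with the no-go theorem of [14], which assumes that $\int a\mathcal F_T\,dt$ diverges in the past. Here the integral converges, because $v_*>-\frac12$.

We have not determined the largest $|\xi|$ for which $c_S^2$ stays positive during the exit. Matter, spatial curvature, regimes with a bounded field and the comparison of the spectra with observations are also outside the scope of this paper.
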